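\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ot}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\PP}{\operatorname*{PP}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\EE}{\mathcal E}
\newcommand{\ba}{\backslash}

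\title[Generic spectral rigidity of spherical space forms]{Almost every spherical space form is determined by its Dirac or Laplace spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far the spectrum of the Dirac operator, or that of the Laplace--Beltrami operator, determines a spherical space form of a given dimension $2m-1$. For either operator we prove that the size of an isospectral family is bounded in terms of $m$ alone. We also prove that, of the $q^{m-1+o(1)}$ space forms with fundamental group of order $q$, at most $q^{(m-1)/2+o(1)}$ have an isospectral partner. This exponent is optimal for the Laplacian in all odd dimensions from $5$ on, and for the Dirac operator in dimensions $7,11,15,\dots$. Finally, in each dimension there is a set of primes of positive density that never occur as the order of a Laplace isospectral pair, whereas in dimension $19$ infinitely many primes do occur.
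\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A closed Riemannian spin manifold carries two basic elliptic operators, the Laplace--Beltrami operator $\Delta$ and the Dirac operator $D$. Neither spectrum determines the manifold. Given a class of manifolds, one therefore wants to know how many of its members can share a spectrum, and how often this happens at all.

Wolpert showed that a generic flat torus and a generic hyperbolic surface are determined by their Laplace spectra \cite{Wo78,Wo79}. On the other hand, isospectral families of hyperbolic manifolds can be arbitrarily large in every dimension \cite{BGG,Mc}. This paper treats the third geometry of constant curvature. A spherical space form $\Gamma\ba S^{2m-1}$ cannot be deformed, so here the questions are arithmetic. The spectrum determines $m$ and the order $q=|\Gamma|$, which leaves $q^{m-1+o(1)}$ candidates, most of them lens spaces.

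The spectra are encoded in generating functions computed by Ikeda \cite{Ik80b} for $\Delta$ and by B\"ar \cite{Bar} for $D$. Rigidity theorems have been deduced from them in special situations. The Laplace spectrum distinguishes $3$-dimensional spherical space forms \cite{IY,Ya,Ik80b} and $5$-dimensional ones with non-cyclic fundamental group \cite{Ik80b}. Boldt \cite{Bo} proved that the Dirac spectrum distinguishes $3$-dimensional lens spaces of prime order. Homogeneous lens spaces are recognized by either spectrum \cite{IY,Bo}.

In higher dimensions the literature consists mainly of examples. Ikeda \cite{Ik80a} found Laplace isospectral lens spaces of prime order. Lauret, Miatello and Rossetti \cite{LMR} found pairs that are isospectral on forms of all degrees, and DeFord and Doyle \cite{DD} extended their construction. Recent examples with non-cyclic groups appear in \cite{CL,Col}. Boldt and Lauret \cite{BL} constructed Dirac isospectral lens spaces, including families whose size grows with the dimension, and conjectured that there are none in dimensions congruent to $1$ modulo $4$. The spherical analogue of Wolpert's theorems, which asks for the proportion of lens spaces that are determined by their spectra, is among the open problems collected by Lauret and Linowitz \cite{LL}.

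Our aim is to answer both opening questions for spherical space forms, for both operators and in all dimensions. The first main result, Theorem~\ref{thm4:bounded}, states that
\begin{quote}
\emph{a family of mutually isospectral, pairwise non-isometric spherical space forms has size bounded in terms of the dimension alone.}
\end{quote}
For the second, let $\EE(q)$ be the number of spherical space forms of dimension $2m-1$ and order $q$ that are isospectral to a different one. Theorem~\ref{thm4:generic} states that, for every $\varepsilon>0$,
\begin{equation}\label{eq1:main}
\EE(q)=O\big(q^{\frac{m-1}{2}+\varepsilon}\big)
\qquad\text{and}\qquad
\sum_{q\le x}\EE(q)=O\big(x^{\frac m2+\varepsilon}\big).
\end{equation}
In both counts, the number of exceptions is at most about the square root of the total. Both exponents are optimal when $m\ge3$, provided that $m$ is even in the Dirac case (Corollary~\ref{cor5:sharp}). For the Dirac operator the upper bounds use only the spectrum of $D^2$, and the spin structure is recovered along with the metric. It follows that almost every spin spherical space form is determined among \emph{all} closed Riemannian spin manifolds by its two spectra (Corollary~\ref{cor4:all}).

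For prime orders we can say more about the Laplacian. By Theorem~\ref{thm6:primes}, in each dimension there is a set of primes $q$ of positive density for which $\EE(q)=0$. In general this set cannot contain all large primes, since Theorem~\ref{thm6:dim19} gives a $19$-dimensional isospectral pair for every prime $q\equiv1\pmod{12}$ other than $13$.

Like Ikeda and Yamamoto \cite{IY}, we begin by comparing the principal parts of the generating functions at a root of unity. In a fixed dimension this gives a vanishing sum of boundedly many roots of unity. By a theorem of Mann \cite{Ma}, as $q\to\infty$ it turns into an identity between rational functions on an algebraic torus. We then move to infinity in this torus, where the terms of the identity separate from each other. The outcome is Theorem~\ref{thm3:structure}, which says that isospectrality forces congruences with bounded coefficients on the parameters of the lens spaces.

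Section~\ref{sec:prelim} collects the facts on spectra and lens spaces that we need. Section~\ref{sec:congruences} establishes the congruences, and Section~\ref{sec:rigidity} deduces the two main theorems from them. Section~\ref{sec:families} supplies the examples showing that \eqref{eq1:main} is sharp. Section~\ref{sec:primes} deals with prime orders and ends with remarks on what remains open.

\section{Preliminaries}\label{sec:prelim}

In this section we put the Laplace and Dirac spectra into a common form. We fix $m\ge2$ throughout. Implied constants may depend on $m$ and $\varepsilon$, and \emph{bounded} means bounded in terms of $m$.

\subsection{Spectra of spherical space forms}
Let $\Gamma\subset\SO(2m)$ be a finite group acting freely on $S^{2m-1}$. We call $q=|\Gamma|$ the \emph{order} of $M=\Gamma\ba S^{2m-1}$. Two such quotients are isometric if and only if the groups are conjugate in $\Ot(2m)$. A spin structure on $M$ is the same as a homomorphism $\tau:\Gamma\to\Spin(2m)$ lifting the inclusion.

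We treat two problems at once, indexed by $\kappa\in\{0,1\}$.

\begin{definition}
If $\kappa=0$, a \emph{space form} is a manifold $M$ as above, \emph{equivalent} means isometric, and \emph{isospectral} refers to $\Delta$. If $\kappa=1$, a \emph{space form} is a pair $(M,\tau)$, two pairs are \emph{equivalent} if the groups $\tau(\Gamma)$ are conjugate under $\Pin(2m)$, and \emph{isospectral} refers to $D^2$. A space form is \emph{spectrally unique} if every space form isospectral to it is equivalent to it.
\end{definition}

For $\kappa=1$, equivalence means that some isometry, possibly reversing orientation, relates the spin structures.

The eigenvalues of $\Delta$ and $D$ lie among the numbers $k(k+2m-2)$ and $\pm(k+m-\frac12)$ respectively, with $k\ge0$. By \cite[Thm.~2.2]{Ik80b} and \cite[Thm.~2]{Bar}, their multiplicities are the coefficients of $z^k$ in
\begin{equation}\label{eq2:F}
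\begin{split}
F(z)&=\frac1q\sum_{\gamma\in\Gamma}\frac{1-z^2}{\det(1-z\gamma)},\\
F^\pm(z)&=\frac1q\sum_{\gamma\in\Gamma}\frac{\chi^\mp(\tau(\gamma))-z\,\chi^\pm(\tau(\gamma))}{\det(1-z\gamma)},
\end{split}
\end{equation}
where $\chi^\pm$ are the half spin characters. For $\gamma\in\Gamma$ with eigenvalues $e^{\pm i\theta_1},\dots,e^{\pm i\theta_m}$, and for $d\in\N$, we put
$$
\Phi_\gamma(X)=\frac{\big((\chi^++\chi^-)(\tau(\gamma))\big)^\kappa}{\prod_{j=1}^m(X-2\cos\theta_j)},
\qquad
H_{\Gamma,d}(X)=\sum_{\gamma\text{ of order }d}\Phi_\gamma(X).
$$
The numerator is read as $1$ when $\kappa=0$.

\begin{lemma}\label{lem2:H}
Isospectral space forms have the same order and satisfy $H_{\Gamma,d}=H_{\Gamma',d}$ for all $d$.
\end{lemma}

\begin{proof}
By Weyl's law the spectrum determines the volume, hence $q$. It also determines $F$ if $\kappa=0$ and $F^++F^-$ if $\kappa=1$. In either case this function equals
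$$
\frac{(1-z)(1+z)^{1-\kappa}}{q\,z^m}\sum_{d}H_{\Gamma,d}(z+z^{-1}).
$$
Since the action is free, all eigenvalues of an element of order $d$ are primitive $d$-th roots of unity. Hence the functions $H_{\Gamma,d}$ have disjoint sets of poles. They vanish at infinity, so their sum determines each of them.
\end{proof}

The following variant will be needed for groups with quaternionic Sylow subgroups. We call two space forms of the same order \emph{weakly isospectral} if $H_{\Gamma,d}=H_{\Gamma',d}$ for all $d\not\equiv4\pmod 8$.

\subsection{Lens spaces}
Let $Q=q$ if $q$ is odd and $Q=2q$ if $q$ is even, and let $\xi=e^{2\pi i/Q}$. For $s\in((\Z/Q)^\times)^m$ set
$$
g_s=\prod_{j=1}^m\Big(\cos\tfrac{2\pi s_j}{Q}+\sin\tfrac{2\pi s_j}{Q}\,e_{2j-1}e_{2j}\Big)\in\Spin(2m).
$$
Its image $\gamma_s\in\SO(2m)$ has order $q$ and eigenvalues $\xi^{\pm2s_j}$, and $L(q;s):=\langle\gamma_s\rangle\ba S^{2m-1}$ is the usual lens space. With a suitable labelling of the half spin representations,
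\begin{equation}\label{eq2:spinchar}
(\chi^+\pm\chi^-)(g_s^k)=\prod_{j=1}^m(\xi^{ks_j}\pm\xi^{-ks_j}).
\end{equation}

A lens space has one spin structure if $q$ is odd, two if $q$ and $m$ are even, and none otherwise (see \cite{Fr} or \cite[\S2]{BL}). In the first two cases $\gamma_s\mapsto g_s$ is a spin structure, and we equip $L(q;s)$ with it when $\kappa=1$. For even $q$, adding $q$ to one entry of $s$ changes the sign of $g_s$. Thus every space form with cyclic group is equivalent to some $L(q;s)$, and the following facts hold.
\begin{itemize}
\item[(L1)] Permuting the entries of $s$, changing their signs, and multiplying $s$ by a unit do not change the equivalence class. Conversely, the parameters of isometric lens spaces are related modulo $q$ by these operations.
\item[(L2)] If $2s=2s'$ and $\kappa\sum_j s_j=\kappa\sum_j s_j'$ in $\Z/Q$, then $L(q;s)$ and $L(q;s')$ are equivalent.
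\end{itemize}

We next write down the principal parts of $H_{\Gamma,d}$ in a way that makes sense over any commutative ring $A$. For $s\in(A^\times)^m$ let $x_{ij}=s_i/s_j$. Let $\psi$ be a \emph{character}, that is, a homomorphism to $\C^\times$, of an additive subgroup of $A$ containing all $x_{ij}$. We set
$$
c(x)=\psi(x)+\psi(-x),\qquad \mu_j=\#\{i: c(2x_{ij})=c(2)\},
$$
\begin{equation}\label{eq2:T}
T_j(\psi)=\frac1{\mu_j}\,\PP_{X=c(2)}\ \prod_{i=1}^m\frac{c(x_{ij})^\kappa}{X-c(2x_{ij})},
\end{equation}
where $\PP$ denotes the principal part. For a second tuple $s'$ we write $x_{ij}'$ and $T_j'$.

\begin{lemma}\label{lem2:PP}
Let $\Gamma=\langle\gamma_s\rangle$ and let $\psi(x)=\xi^{kx}$ for $x\in\Z/Q$. If $\psi(2)$ has order $d>2$, then the principal part of $H_{\Gamma,d}$ at $c(2)$ is $2\sum_jT_j(\psi)$.
\end{lemma}

\begin{proof}
Put $\gamma_j=\gamma_s^{k/s_j}$. By \eqref{eq2:spinchar}, the product in \eqref{eq2:T} equals $\Phi_{\gamma_j}=\Phi_{\gamma_j^{-1}}$. The action of $\Gamma$ on $\C^{2m}$ is a sum of $2m$ faithful characters, and the elements at which these take the value $\psi(2)$ are $\gamma_1^{\pm1},\dots,\gamma_m^{\pm1}$. So the number of times an element appears in this list is the multiplicity of $\psi(2)$ as its eigenvalue. For $\gamma_j^{\pm1}$ this multiplicity is $\mu_j$, because $\psi(2)\neq\psi(-2)$. Elements outside the list have no pole at $c(2)$.
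\end{proof}

\section{Congruences forced by isospectrality}\label{sec:congruences}

In this section we prove the structure theorem on which the main results rest.

\begin{definition}
Let $N\in\N$ and $u,s\in(\Z/Q)^m$. We write $u\prec_N s$ if $au=Cs$ for some integer $1\le a\le N$ and some integer $m\times m$ matrix $C$ with entries in $[-N,N]$. A tuple of units $s$ is \emph{$N$-paired} if $\{1,\dots,m\}$ can be partitioned into blocks of size at least two such that $x_{ij}\,s\prec_N s$ whenever $i$ and $j$ lie in the same block.
\end{definition}

\begin{theorem}\label{thm3:structure}
There is $N=N(m)$ such that the following holds for all $q$ and all lens spaces $L=L(q;s)$ and $L'=L(q;s')$ of dimension $2m-1$.
\begin{enumerate}
\item[(i)] If $L$ and $L'$ are weakly isospectral, then $\ell s'\prec_N s$ for some unit $\ell$.
\item[(ii)] If $L$ and $L'$ are isospectral and not equivalent, then $s$ is $N$-paired.
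\end{enumerate}
\end{theorem}

The proof is by compactness and occupies the rest of the section.

\subsection{Passage to the limit}\label{subsec:limit}
Consider a sequence of weakly isospectral pairs $L(q_n;s^{(n)})$, $L(q_n;s'^{(n)})$ with $q_n\to\infty$. Fix a non-principal ultrafilter on $\N$, and say that a statement holds for \emph{most} $n$ if it holds on a set of the ultrafilter. Let $A$ be the ring $\prod_n\Z/Q_n$ modulo the sequences that vanish for most $n$. The parameters define $s,s'\in(A^\times)^m$. We call the elements $x_{ij}$ and $x'_{ij}$ of $A$ the \emph{ratios}. Let $\Lambda$ be the additive group they generate. It contains $1$, which has infinite order. We write $[x]$, $x\in\Lambda$, for the basis elements of the group ring $\Z[\Lambda]$, and extend characters linearly to this ring.

A character $\psi$ of $\Lambda$ is \emph{regular} if, for every ratio $x$ and each sign, $\psi(2x\pm2)\neq1$ unless $x\pm1$ is a torsion element. Regular characters are dense among all characters of $\Lambda$.

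We use the following form of Mann's theorem \cite{Ma}. \emph{Suppose that $a_1\eta_1+\dots+a_l\eta_l=0$, with non-zero integers $a_i$ and roots of unity $\eta_i$, and that no proper non-empty subsum vanishes. Then $(\eta_i/\eta_j)^{l!}=1$ for all $i,j$.}

\begin{proposition}\label{prop3:limit}
The identity
\begin{equation}\label{eq3:identity}
\sum_{j}T_j(\psi)=\sum_jT_j'(\psi)
\end{equation}
holds for every regular $\psi$ that is trivial on $\Lambda_\tors$. If the pairs are isospectral, it holds for every regular $\psi$.
\end{proposition}

\begin{proof}
Since $\Lambda$ is finitely presented, for most $n$ there is a homomorphism $\pi_n:\Lambda\to\Z/Q_n$ sending each ratio to the corresponding ratio of the $n$-th pair. Every $x\in\Lambda$ is represented by the sequence $(\pi_n(x))$. The elements of $A$ killed by a given positive integer form a cyclic group. Hence $\Lambda_\tors$ is cyclic and, if $t$ is its order, it is generated by the class of $(Q_n/t)$.

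Given $\psi$, we can therefore choose a positive integer $k$, independent of $n$, such that
$$
\psi_n(x):=\exp(2\pi i k\,\pi_n(x)/Q_n)
$$
agrees with $\psi$ on $\Lambda_\tors$ for most $n$. If $\psi$ is trivial on $\Lambda_\tors$, then both $k=t$ and $k=2t$ are allowed, and we take one for which the order of $\psi_n(2)$ is not congruent to $4$ modulo $8$ for most $n$. Observe that
\begin{equation}\label{eq3:torsion}
\text{if $y\in\Lambda$ and $\psi_n(y)=1$ for most $n$, then $ky=0$.}
\end{equation}
In particular $\psi_n$ is regular for most $n$. By Lemmas~\ref{lem2:H} and \ref{lem2:PP}, it satisfies \eqref{eq3:identity} for most $n$.

The equality $c(2x)=c(2)$ means that $\psi(2x-2)=1$ or $\psi(2x+2)=1$. Thus the set of ratios for which it holds is the same for all regular characters with a given restriction to $\Lambda_\tors$. On these characters, each Laurent coefficient of the difference of the two sides of \eqref{eq3:identity} is a fixed quotient $h/h_0$ with $h,h_0\in\Z[\Lambda]$, where $h_0$ vanishes at none of them. We know that $\psi_n(h)=0$ for most $n$, and we must show that $\psi(h)=0$.

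Split the sum $\psi_n(h)$ into minimal vanishing subsums. The resulting partition of the support of $h$ is the same for most $n$. By Mann's theorem and \eqref{eq3:torsion}, two elements of the same part differ by a torsion element. So $h$ is a sum of terms $[x]h_1$, with $h_1\in\Z[\Lambda_\tors]$ and $\psi_n(h_1)=0$ for most $n$. Then $\psi(h_1)=0$, and hence $\psi(h)=0$.
\end{proof}

We call a character \emph{admissible} if Proposition~\ref{prop3:limit} applies to it. Admissible characters need not be unitary, and this is what we exploit next.

\subsection{Separation of the terms}
Let $V=A\otimes_\Z\Q$. This is a non-zero commutative $\Q$-algebra, and the kernel of $A\to V$ is the torsion of $A$. When we say that an element of $A$ is rational, or lies in a subspace of $V$, we refer to its image in $V$. A $\Q$-linear map $\lambda:V\to\R$ gives a character $e^\lambda$ of $\Lambda$ that is trivial on $\Lambda_\tors$.

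Let $W\subset V$ be the $\Q$-span of $s_1,\dots,s_m$. Put $W_j=s_j^{-1}W$, the span of $x_{1j},\dots,x_{mj}$. For a finite-dimensional subspace $E\subset V$ containing $1$, let
$$
J(E)=\{j: W_j=E\}.
$$
Define $W'$, $W'_j$ and $J'(E)$ in the same way from $s'$.

\begin{lemma}\label{lem3:separation}
For every $E$ and every admissible $\psi$,
$$
\sum_{j\in J(E)}T_j(\psi)=\sum_{j\in J'(E)}T'_j(\psi).
$$
\end{lemma}

\begin{proof}
Choose $\lambda:V\to\R$ that vanishes on $E$ and on no ratio outside $E$. For large real $t$ the character $\psi e^{t\lambda}$ is admissible. The number $c(2)$ and the factors $c(x)^\kappa/(X-c(2x))$ with $x\in E$ do not depend on $t$. If $x\notin E$, this factor is holomorphic on a fixed disc about $c(2)$ for large $t$, and tends to $0$ uniformly there as $t\to\infty$. Hence $T_j(\psi e^{t\lambda})$ is constant if $W_j\subset E$, and tends to $0$ otherwise. In the limit \eqref{eq3:identity} becomes
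$$
\sum_{W_j\subset E}T_j(\psi)=\sum_{W'_j\subset E}T'_j(\psi).
$$
The lemma follows by induction on $\dim E$.
\end{proof}

The terms in one of these partial sums could a priori cancel each other. The proof of the next lemma excludes this by a positivity argument.

\begin{lemma}\label{lem3:size}
For every $E$ we have $|J(E)|=|J'(E)|$.
\end{lemma}

\begin{proof}
Write $J=J(E)$, $J'=J'(E)$ and $B=\{b\in V: bE\subset E\}$. If $j\in J$, then $W_i=x_{ij}^{-1}E$. Since $E$ has finite dimension, it follows that
\begin{equation}\label{eq3:B}
x_{ij}\in B\iff i\in J\qquad(j\in J).
\end{equation}

Let $\lambda:V\to\R$ be linear, with $\lambda(1)=1$ and $\lambda(x)\ne\pm1$ for all irrational ratios $x$. Then $\psi=e^{u\lambda}$ is admissible for $u>0$, and $c(2x)=2+4u^2\lambda(x)^2+O(u^4)$. We multiply the identity of Lemma~\ref{lem3:separation} by $(X-2)^{m-1}$, take residues, substitute $X=2+4u^2Y$, and let $u\to0$. After dividing by $2^{\kappa m}$ we obtain
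\begin{equation}\label{eq3:rho}
\sum_{j\in J}\rho_j=\sum_{j\in J'}\rho'_j,
\qquad
\rho_j=\frac1{\mu_j}\Res_{Y=1}\frac{Y^{m-1}\,dY}{\prod_{i}(Y-\lambda(x_{ij})^2)},
\end{equation}
where $\mu_j$ is the order of the pole.

Now take $\lambda=\lambda_0+t\lambda_1+t^m\lambda_2$ with $t$ large. Here $\lambda_0(1)=1$, the map $\lambda_1$ vanishes on $\Q$ and on no irrational ratio, and $\lambda_2$ vanishes on $B$ and on no ratio outside $B$. We determine the decay of the left side of \eqref{eq3:rho} as $t\to\infty$.

Call $i$ and $j$ related if $x_{ij}$ is rational, and call the equivalence classes \emph{clusters}. By \eqref{eq3:B}, $J$ is a union of clusters. Let $K\subset J$ be a cluster, fix $j_0\in K$, and put $y_i=\lambda(x_{ij_0})^2$. For $j\in K$ we have $\lambda(x_{ij})^2=y_i/y_j$. The numbers $y_j$, $j\in K$, are positive and independent of $t$. By \eqref{eq3:B}, $y_i$ is asymptotic to a positive multiple of $t^2$ if $i\in J\smallsetminus K$, and of $t^{2m}$ if $i\notin J$. Replacing $Y$ by $Y/y_j$ in $\rho_j$, we get
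$$
\sum_{j\in K}\rho_j=\frac1{2\pi i}\oint\frac{Y^{m-1}\,dY}{\prod_i(Y-y_i)}
\ \sim\ h_{m-|K|}\big((y_j)_{j\in K}\big)\prod_{i\notin K}(-y_i)^{-1}.
$$
The integral is taken over a fixed circle enclosing the $y_j$ with $j\in K$, and $h_l$ is the complete homogeneous symmetric polynomial of degree $l$. Its value here is positive. Thus the contribution of $K$ is asymptotic to a positive multiple of
$$
(-1)^{m-|K|}\,t^{-2\delta},\qquad \delta=m(m-|J|)+(|J|-|K|).
$$

The largest clusters dominate, and they all contribute with the same sign. So if $J\neq\emptyset$, the left side of \eqref{eq3:rho} is asymptotic to a non-zero multiple of $t^{-2\delta}$, for an integer $\delta$ with $\lfloor\delta/m\rfloor=m-|J|$. If $J=\emptyset$, it is zero. The same applies to $J'$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem3:single}
Suppose that the pairs are isospectral and that $|J(E)|=1$ for some $E$. Then $L(q_n;s^{(n)})$ and $L(q_n;s'^{(n)})$ are equivalent for most $n$.
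\end{lemma}

\begin{proof}
By Lemma~\ref{lem3:size} and (L1), we may assume that $J(E)=J'(E)=\{1\}$ and $s_1=s'_1=1$. By \eqref{eq3:B}, the elements $s_i$ and $s_i'$ with $i\ge2$ are irrational. So $T_1$ and $T_1'$ have simple poles. Since $c(1)\neq0$ for regular $\psi$, Lemma~\ref{lem3:separation} gives
\begin{equation}\label{eq3:product}
\prod_{i\ge2}\frac{c(s_i)^\kappa}{c(2s_i)-c(2)}=\prod_{i\ge2}\frac{c(s'_i)^\kappa}{c(2s'_i)-c(2)}
\end{equation}
for all regular $\psi$. After clearing denominators this holds for all characters by density, so it is an identity in $\Z[\Lambda]$.

Choose $\lambda:V\to\R$ that vanishes at $1$ but at no $s_i$ or $s'_i$ with $i\ge2$. After changing signs, $\lambda$ is positive at these elements. Give $[x]$ the degree $\lambda(x)$, and work in the ring of formal sums $\sum a_x[x]$ having finitely many terms below any given degree. For $\lambda(y)>0$ put
$$
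G(y)=\frac{(1+[y])^\kappa}{(1-[y+2])(1-[y-2])}=1+(\kappa+[2]+[-2])\,[y]+\cdots,
$$
where the omitted terms have degree at least $2\lambda(y)$. The $i$-th factor on the left of \eqref{eq3:product} is $[(2-\kappa)s_i]\,G(2s_i)$. Comparing the terms of lowest degree gives $(2-\kappa)\sum s_i=(2-\kappa)\sum s_i'$ in $A$, and then
$$
\prod_{i\ge2}G(2s_i)=\prod_{i\ge2}G(2s'_i).
$$
Cancel pairs of factors with equal arguments. If any factors remained, the terms of least positive degree would give $(\kappa+[2]+[-2])h=0$ with $0\ne h\in\Z[\Lambda]$. This is impossible, because $\Z[\Lambda]$ is a free module over the Laurent polynomial ring generated by $[1]$. Hence $2s=2s'$ after a permutation, and (L2) applies for most $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3:structure}]
Both conclusions become weaker as $N$ grows, and both are trivial when $Q\le N$. If (i) or (ii) fails for every $N$, choose for each $n$ a counterexample with $N=n$. Then $q_n\to\infty$, so the above applies to this sequence. Note that if all entries of $u\in A^m$ lie in $W$, then $au=Cs$ in $A^m$ for some positive integer $a$ and integer matrix $C$. Hence $u^{(n)}\prec_n s^{(n)}$ for most $n$.

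In case (i), Lemma~\ref{lem3:size} gives $j$ with $W_j'=W_1$. The entries of $(s_1/s'_j)\,s'$ then lie in $W$, a contradiction.

In case (ii), Lemma~\ref{lem3:single} shows that the non-empty sets $J(E)$ partition $\{1,\dots,m\}$ into blocks of size at least two. For $i,j$ in the same block we have $x_{ij}W=W$. So $s^{(n)}$ is $n$-paired for most $n$, again a contradiction.
\end{proof}

\section{Spectral rigidity of spherical space forms}\label{sec:rigidity}

In this section we prove the two main theorems. We first reduce arbitrary space forms to lens spaces.

By Jordan's theorem there is an integer $I=I(m)$ such that every finite subgroup of $\SO(2m)$ has a normal abelian subgroup of index dividing $I$. In a group acting freely and orthogonally on a sphere, abelian subgroups are cyclic, and $p$-subgroups are cyclic or generalized quaternion \cite[\S5.3]{Wolf}. Hence the group $\Gamma$ of a space form $M$ of order $q$ has a normal cyclic subgroup $\Gamma_0$ of order $q_0=q/\gcd(q,I)$. We choose one and put $M_0=\Gamma_0\ba S^{2m-1}$, with the restricted spin structure if $\kappa=1$.

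\begin{lemma}\label{lem4:cover}
With this notation the following holds.
\begin{enumerate}
\item[(a)] If $M$ and $M'$ are isospectral, then $M_0$ and $M_0'$ are weakly isospectral.
\item[(b)] Given $M_0$, there are boundedly many possibilities for $M$ up to equivalence.
\item[(c)] If $\Gamma$ is not cyclic and $M_0=L(q_0;s)$, then $s$ is $2$-paired.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem2:H}, it suffices to show that $\Gamma_0$ contains every $\gamma\in\Gamma$ whose order divides $q_0$ and is not congruent to $4$ modulo $8$. We may assume that this order is a prime power $p^\alpha\neq4$. The Sylow $p$-subgroup of $\Gamma_0$ is normal in $\Gamma$, so together with $\gamma$ it generates a $p$-group. That group is cyclic or generalized quaternion, so it has only one cyclic subgroup of order $p^\alpha$. Hence $\gamma\in\Gamma_0$.

(b) The group $G=\Gamma/\Gamma_0$ has bounded order. It acts on $\Gamma_0=\langle\gamma_s\rangle$ by automorphisms $\gamma_s\mapsto\gamma_s^\ell$ that preserve the set of eigenvalues. Such automorphisms permute this set freely, so there are at most $2m$ of them, and there are boundedly many possible actions. For each action, $H^2(G,\Gamma_0)$ is killed by $|G|$ and is generated by at most $|G|^2$ elements. So there are boundedly many extensions $\Gamma$.

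For each extension, the representation of $\Gamma$ on $\C^{2m}$ is contained in the representation induced from the given action of $\Gamma_0$ on $\C^{2m}$, which has bounded dimension. This leaves boundedly many characters, hence boundedly many conjugacy classes in $\Ot(2m)$. Finally, $\Gamma$ admits at most $|\Hom(\Gamma,\Z/2)|\le2|G|$ spin structures.

(c) Let $U$ be the group of units $\ell$ such that $2\ell s$ is a signed permutation of $2s$. Then $\ell s\prec_2s$ for $\ell\in U$. Put $i$ and $j$ in the same block if $x_{ij}\in U$, and suppose that $\{j\}$ is a block. Let $\gamma\in\Gamma$, so that $\gamma^{-1}\gamma_s\gamma=\gamma_s^\ell$ with $\ell\in U$. If $v$ is an eigenvector of $\gamma_s$ in the complexified $j$-th coordinate plane, then $\gamma v$ is an eigenvector with eigenvalue $\xi^{\pm2\ell s_j}$. If this eigenvalue occurs in the $i$-th plane, then $2x_{ij}=\pm2\ell$, so $x_{ij}\in U$ and $i=j$. Thus $\Gamma$ preserves the $j$-th plane. It acts freely on the unit circle of this plane, so it is cyclic, contrary to the hypothesis.
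\end{proof}

\begin{theorem}\label{thm4:bounded}
There is a constant $C_m$ such that, for $\kappa=0$ and for $\kappa=1$, every family of mutually isospectral space forms of dimension $2m-1$ contains at most $C_m$ equivalence classes.
\end{theorem}

\begin{proof}
Fix a member $M$ of the family, with $M_0=L(q_0;s)$, and let $M'$ be another. By Lemma~\ref{lem4:cover}(a), Theorem~\ref{thm3:structure}(i) and (L1), $M'_0$ is equivalent to $L(q_0;u)$ for some $u\prec_Ns$. Each equation $au=Cs$ has at most $a^m$ solutions $u$, so there are boundedly many possibilities for $M_0'$. Now apply Lemma~\ref{lem4:cover}(b).
\end{proof}

For the second theorem we must count paired tuples. Let $q_*$ denote the squarefull part of $q$, that is, the product of the prime powers $p^\alpha$ with $\alpha\ge2$ that exactly divide $q$.

\begin{lemma}\label{lem4:count}
For fixed $N$, the number of $N$-paired $s\in((\Z/Q)^\times)^m$ with $s_1=1$ is $O\big(Q^{m/2-1+\varepsilon}\,Q_*^{1/2}\big)$.
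\end{lemma}

\begin{proof}
We may fix the partition and the coefficients of the relations $a_{ij}x_{ij}s=C_{ij}s$. Let $R$ be the quotient of $\Z[s_2^{\pm1},\dots,s_m^{\pm1}]$ by these relations, where now $s_1=1$ and the other $s_i$ are variables. We are counting ring homomorphisms $R\to\Z/Q$. By the Chinese remainder theorem and the divisor bound, it suffices to prove that
\begin{equation}\label{eq4:local}
\begin{split}
\#\Hom(R,\Z/p)&=O(p^{m/2-1}),\\
\#\Hom(R,\Z/p^\alpha)&=O(\alpha\, p^{\alpha(m-1)/2}),
\end{split}
\end{equation}
uniformly in $p$ and $\alpha\geq1$. If $R\otimes\Q=0$, then only finitely many $p^\alpha$ admit a homomorphism, so we assume that $R\otimes\Q\neq0$.

We will use finitely many relations in $R\otimes\Q$. Each of them holds in $R$ after multiplication by a fixed positive integer $a$, and an equation $ay=y'$ has at most $a$ solutions $y\in\Z/p^\alpha$.

Let $R_0\subset R$ be the subring generated by the $x_{ij}$ with $i,j$ in a common block. Let $B=R_0\otimes\Q$, and let $W\subset R\otimes\Q$ be the span of the $s_i$. The relations say that $BW\subset W$. Since $1\in W$, we have $B\subset W$. Put $b=\dim B$. Choose one entry of $s$ from each block, say $t_1=1,t_2,\dots,t_k$, so that $k\le m/2$. A homomorphism $\phi:R\to\Z/p^\alpha$ is determined by $\phi_0=\phi|_{R_0}$ and the values $\phi(t_l)$.

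Each generator of $R_0$ is a root of a fixed non-zero integer polynomial. So for $\alpha=1$ there are $O(1)$ choices for $\phi_0$ and $O(p^{k-1})$ choices for $\phi$. This is the first bound in \eqref{eq4:local}. We prove the second in three steps.

\emph{Step 1: there are $O(p^{\alpha(b-1)/2})$ choices for $\phi_0$.}
Adjoin the generators $x$ of $R_0$ one at a time, and consider the increase in dimension of the $\Q$-algebra generated so far. If the increase is $0$, there are $O(1)$ choices for $\phi(x)$. If it is at least $2$, we use the trivial bound $p^\alpha$. If it is $1$, then $x^2$ is a rational multiple of $x$ plus an element of the previous algebra. Completing the square, we see that $(a\phi(x)+a')^2$ is determined by the previous choices, for fixed integers $a\ne0$ and $a'$. Two square roots of an element of $\Z/p^\alpha$ agree up to sign modulo $p^{\lceil\alpha/2\rceil}$, so there are $O(p^{\alpha/2})$ choices. The increases add up to $b-1$, which proves the claim.

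\emph{Step 2: extensions of $\phi_0$.}
Let $W^{(l)}=Bt_1+\dots+Bt_l$, so that $W^{(1)}=B$ and $W^{(k)}=W$. For $l\ge2$ put $d_l=\dim W^{(l)}/W^{(l-1)}$. Let $k_1$ and $k_2$ be the numbers of indices with $d_l=1$ and $d_l\ge2$ respectively. Then
\begin{equation}\label{eq4:ineq}
(b-1)+k_1+2k_2\le m-1,\qquad k_1+k_2\le \tfrac m2-1.
\end{equation}
We choose the values $\phi(t_l)$ in order. If $d_l=0$, there are $O(1)$ choices. If $d_l\ge2$, there are at most $p^\alpha$.

If $d_l=1$, the annihilator of $W^{(l)}/W^{(l-1)}$ is an ideal of codimension one in $B$. It has a basis $u_{l,1},\dots,u_{l,b-1}$ in $R_0$ with $u_{l,i}t_l\in R_0t_1+\dots+R_0t_{l-1}$. Let $p^{v_l}$, with $0\le v_l\le\alpha$, generate the same ideal of $\Z/p^\alpha$ as the elements $\phi_0(u_{l,i})$. Then $p^{v_l}\phi(t_l)$ is determined by the previous choices, which leaves at most $p^{v_l}$ values for $\phi(t_l)$.

Let $v=v(\phi_0)$ be the largest $v_l$, with $v=0$ if $k_1=0$. We have shown that $\phi_0$ has $O(p^{vk_1+\alpha k_2})$ extensions.

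\emph{Step 3: summation over $v$.}
By Step 1 and \eqref{eq4:ineq}, the homomorphisms with $v\le\alpha/2$ number $O(p^{\alpha(m-1)/2})$. Now fix $v>\alpha/2$. For some $l$, the $b-1$ values $\phi_0(u_{l,i})$ are all divisible by $p^v$. The $u_{l,i}$ and $1$ form a basis of $B$, so there are only $O(p^{(\alpha-v)(b-1)})$ such $\phi_0$. The number of $\phi$ is therefore $O(p^{w(v)})$, where
$$
w(v)=(\alpha-v)(b-1)+vk_1+\alpha k_2 .
$$
By \eqref{eq4:ineq}, $w(\alpha/2)\le\alpha(m-1)/2$ and $w(\alpha)\le\alpha(m/2-1)$. Since $w$ is affine, $w(v)\le\alpha(m-1)/2$. Summing over $v$ gives \eqref{eq4:local}.
\end{proof}

Let $\EE_\kappa(q)$ be the number of equivalence classes of space forms of dimension $2m-1$ and order $q$ that are not spectrally unique.

\begin{theorem}\label{thm4:generic}
For $\kappa\in\{0,1\}$ and every $\varepsilon>0$,
$$
\EE_\kappa(q)=O\big(q^{\frac m2-1+\varepsilon}\,q_*^{1/2}\big)=O\big(q^{\frac{m-1}2+\varepsilon}\big),
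\qquad
\sum_{q\le x}\EE_\kappa(q)=O\big(x^{\frac m2+\varepsilon}\big).
$$
In particular, whenever space forms of order $q$ exist, the proportion of them that are spectrally unique is $1-O(q^{-(m-1)/2+\varepsilon})$.
\end{theorem}

\begin{proof}
A space form that is not spectrally unique is of at least one of three kinds: a lens space isospectral to an inequivalent lens space, a space form with non-cyclic group, or a lens space isospectral to a space form with non-cyclic group.

Being $N$-paired is invariant under multiplication by units, so we may normalize $s_1=1$. The first kind then satisfies the bound by Theorem~\ref{thm3:structure}(ii) and Lemma~\ref{lem4:count}. So does the second, by Lemma~\ref{lem4:cover}(b),(c) and Lemma~\ref{lem4:count} applied to the divisor $q_0$ of $q$. By Theorem~\ref{thm4:bounded}, the third kind is at most $C_m$ times as numerous as the second.

Every squarefull number has the form $a^2b^3$, so
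$$
\sum_{q\le x}q_*^{1/2}\le x\sum_{a^2b^3\le x}a^{-1}b^{-3/2}=O(x\log x).
$$
This gives the bound for the sum.

Space forms of order $q$ exist unless $\kappa=1$, $m$ is odd and $q$ is even. When they exist, (L1) gives at least $\varphi(q)^{m-1}/(2^mm!)$ classes of lens spaces, where $\varphi$ is Euler's function. The last assertion follows.
\end{proof}

Both theorems can be combined with the classical use of heat invariants to detect constant curvature, as in \cite{Ta}.

\begin{corollary}\label{cor4:all}
Let $M$ be a spin spherical space form of dimension $2m-1$. Up to isometry, at most $C_m$ closed Riemannian spin manifolds have the same spectra of $\Delta$ and of $D^2$ as $M$. For all but $O(q^{(m-1)/2+\varepsilon})$ of the $M$ of order $q$, the only such manifold is $M$.
\end{corollary}

\begin{proof}
It suffices to show that such a manifold $M'$ is a spherical space form. The Laplace spectrum shows that $M'$ is connected and has the same dimension $n$, volume and total scalar curvature $\int S$ as $M$. Up to non-zero constants depending on $n$, the third heat coefficients of $\Delta$ and $D^2$ are (see \cite[Ch.~4]{Gi})
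$$
\int\big(5S^2-2|\Ric|^2+2|R|^2\big)\quad\text{and}\quad\int\big(5S^2-8|\Ric|^2-7|R|^2\big).
$$
So $\int(2|\Ric|^2+3|R|^2)$ is the same for $M$ and $M'$. We always have
$$
|\Ric|^2\ge \frac{S^2}{n},\qquad |R|^2\ge\frac{2S^2}{n(n-1)},\qquad \int S^2\ge\frac{(\int S)^2}{\operatorname{vol}} .
$$
These are equalities for $M$, hence also for $M'$. So $M'$ has constant curvature one.
\end{proof}

\begin{remark}
In dimension $5$ the Laplace spectrum alone detects constant curvature \cite{Ta}. Hence almost every $5$-dimensional spherical space form is determined by its Laplace spectrum among all closed Riemannian manifolds.
\end{remark}

\section{Infinite families of isospectral lens spaces}\label{sec:families}

The purpose of this section is to show that the exponents in Theorem~\ref{thm4:generic} cannot be lowered. We use the pairs of \cite{LMR} and \cite{DD}. The Laplace case of the next proposition is due to DeFord and Doyle \cite[Thm.~1]{DD}. The Dirac case with $a=(0,1,2,4)$ is proved in \cite[\S5]{BL}. One contour integral covers all the cases we need.

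\begin{proposition}\label{prop5:pairs}
Let $r$ be an odd prime and let $a_1,\dots,a_m$ be distinct modulo $r$. Then the lens spaces
$$
L^\pm=L(r^2;1\pm ra_1,\dots,1\pm ra_m)
$$
have the same Laplace spectrum. If $m$ is even, they also have the same Dirac spectrum.
\end{proposition}

\begin{proof}
Let $\nu(w)=1$ in the Laplace case, and let $\nu(w)$ be either of the functions $w\pm w^{-1}$ in the Dirac case. Then $\nu(w^{-1})=\epsilon\,\nu(w)$ for a sign $\epsilon$ with $\epsilon^m=1$. By \eqref{eq2:F} and \eqref{eq2:spinchar}, we must show that
$$
\sum_{\zeta^{r^2}=1}\ \prod_{i=1}^m\frac{\nu(\zeta^{s_i})}{X-\zeta^{2s_i}-\zeta^{-2s_i}}
$$
is the same for the two parameter tuples. The terms with $\zeta^r=1$ agree. The other terms have simple poles, so it suffices to compare residues.

Fix $\zeta$ of order $r^2$, and put $u_i=\zeta^{ra_i}$ and
$$
G(w)=\frac{\nu(w)}{\zeta^2+\zeta^{-2}-w^2-w^{-2}}.
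$$
For $L^\pm$ we have $x_{ij}=1\pm r(a_i-a_j)$. So the residue at $X=\zeta^2+\zeta^{-2}$ is $2\nu(\zeta)\Sigma^\pm$, where
$$
\Sigma^\pm=\sum_j\prod_{i\ne j}G\big(\zeta\,(u_i/u_j)^{\pm1}\big).
$$

The form $\prod_iG(\zeta u_i/u)\,du/u$ is regular at $0$ and $\infty$ and is invariant under $u\mapsto-u$. Its poles are simple and lie at the $4m$ distinct points $\pm u_j$ and $\pm\zeta^2u_j$. With $\beta=\nu(\zeta)/(2\zeta^2-2\zeta^{-2})\ne0$, the residues at $u_j$ and $\zeta^2u_j$ are
$$
\beta\prod_{i\neq j}G(\zeta u_i/u_j)\qquad\text{and}\qquad-\epsilon^m\beta\prod_{i\ne j}G(\zeta u_j/u_i).
$$
The residue theorem gives $\Sigma^+=\Sigma^-$.
\end{proof}

\begin{corollary}\label{cor5:sharp}
Let $m\ge3$, and let $m$ be even if $\kappa=1$. Then $\EE_\kappa(r^2)\ge(1+o(1))\,r^{m-1}/m!$ as $r\to\infty$ through the primes, and
$$
\sum_{q\le x}\EE_\kappa(q)=x^{m/2+o(1)} .
$$
\end{corollary}

\begin{proof}
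Suppose that the operations in (L1) carry $(1+ra_j)_j$ to $(1+ra_j')_j$. Reduction modulo $r$ shows that all the signs are equal, so we may take them to be positive, and that the unit is then congruent to $1$ modulo $r$. Hence the isometry classes of these lens spaces correspond to the $m$-element subsets of $\Z/r$ up to translation. Moreover, $L^+$ and $L^-$ are isometric only if the subset is invariant under one of the $r$ reflections of $\Z/r$. Each reflection preserves at most $r^{\lfloor m/2\rfloor}$ such subsets. Therefore
$$
\EE_\kappa(r^2)\ge\frac1r\binom rm-r^{\lfloor m/2\rfloor},
$$
and $\lfloor m/2\rfloor<m-1$. Summing over primes $r\le\sqrt x$ gives a lower bound of order $x^{m/2}/\log x$. The upper bound is Theorem~\ref{thm4:generic}.
\end{proof}

\section{Lens spaces of prime order}\label{sec:primes}

For prime $q$, Theorem~\ref{thm4:generic} gives $\EE_\kappa(q)=O(q^{m/2-1+\varepsilon})$. In this section we take $\kappa=0$ and ask whether there are any exceptions at all when $q$ is large.

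\begin{theorem}\label{thm6:primes}
For every $m$ there is a finite Galois extension $K\subset\C$ of $\Q$ with the following property. If $q$ is a sufficiently large prime whose Frobenius class in $\operatorname{Gal}(K/\Q)$ contains complex conjugation, then Laplace isospectral lens spaces of dimension $2m-1$ and order $q$ are isometric.
\end{theorem}

These primes have positive density by Chebotarev's theorem. The proof reduces to the following statement about real parameters.

\begin{lemma}\label{lem6:real}
Let $f,f':(0,\infty)\to\Z_{\geq0}$ be finitely supported, each with total sum $m$. Suppose that for every $t>0$ the expression
$$
\sum_{a\in\operatorname{supp}f}\ \PP_{X=2\cosh t}\ \prod_{y}\big(X-2\cosh(ty/a)\big)^{-f(y)}
$$
is the same for $f$ and $f'$. Then $f'$ is a dilate of $f$.
\end{lemma}

\begin{proof}
The expression is invariant under dilation, so we may assume that both supports have maximum $1$. Suppose that $f\neq f'$, and let $b$ be the largest point where they differ. Put $X=e^tY$ and
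$$
\eta_x=e^{t(x-1)}+e^{-t(x+1)},\qquad G_a(Y)=\prod_y(Y-\eta_{y/a})^{-f(y)},
$$
and define $G_a'$ from $f'$. Let $\Sigma=\sum_a(G_a-G_a')$, where $a$ runs over the union of the supports. For large $t$, the only possible pole of $\Sigma$ in the disc $|Y-1|\le\frac12$ is $\eta_1$. By hypothesis, $\Sigma$ is therefore holomorphic on this disc. All estimates below are uniform on the boundary circle as $t\to\infty$.

For $a<1$, the factor with $y=1$ shows that $G_a$ and $G_a'$ are $O(e^{-t(1/a-1)})$. If $b=1$, it follows that
$$
\Sigma\longrightarrow Y^{-m}\big((1-1/Y)^{-f(1)}-(1-1/Y)^{-f'(1)}\big).
$$

Now let $b<1$. For $a\le b$ we have $G_a-G_a'=O(e^{-t(1-b)/b})$. For $a>b$, the equality of the total sums gives
$$
G_a/G_a'=1+\big(f(b)-f'(b)+o(1)\big)\,e^{-t(1-b/a)}/Y .
$$
Hence $G_a-G_a'=O(e^{-t(1-b)/a})$ for $b<a<1$. So the term $a=1$ dominates, and
$$
e^{t(1-b)}\,\Sigma\longrightarrow\big(f(b)-f'(b)\big)\,Y^{-m-1}(1-1/Y)^{-f(1)} .
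$$

In both cases the limit has a pole at $1$ and no other pole in the disc. So its integral over the circle against some polynomial is non-zero. This contradicts Cauchy's theorem for $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm6:primes}]
Let $K_1\subset K_2\subset\cdots$ be finite Galois extensions of $\Q$ with union $\overline\Q\subset\C$. If the theorem fails, there are non-isometric isospectral pairs of odd prime orders $q_n>n$, with the Frobenius class of $q_n$ in $K_n$ containing complex conjugation. We apply Subsection~\ref{subsec:limit} to them. Now $A=V$ is a field of characteristic zero. By Lemma~\ref{lem3:size} we may rescale $s'$ so that $W'=W$.

The algebra $B=\{b\in A:bW\subset W\}$ is a finite-dimensional domain, so it is a number field. Let $P$ be the minimal polynomial of an algebraic integer generating $B$. For most $n$, the polynomial $P$ has a root modulo $q_n$, is separable modulo $q_n$, and splits in $K_n$. So a Frobenius element fixes a root of $P$, which means that $P$ has a real root. We may thus regard $B$ as a subfield of $\R$.

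Let $\sigma:W\to\R$ be a $B$-linear map that sends a $B$-basis to numbers linearly independent over $\overline\Q$. Suppose that $J(E)\ne\emptyset$, so that $E=w^{-1}W$ for some $w\in W$. Define $\lambda(x)=\sigma(wx)/\sigma(w)$ on $E$, and extend it to a linear map $V\to\R$ that is injective on $\Lambda$. For $j\in J(E)$ we have $w/s_j\in B$, and therefore $\lambda(x_{ij})=\sigma(s_i)/\sigma(s_j)$. The same holds for $s'$ and $j\in J'(E)$.

Apply Lemma~\ref{lem3:separation} with $\psi=e^{t\lambda/2}$ and add over all such $E$. The result is the hypothesis of Lemma~\ref{lem6:real} for the functions
$$
f(y)=\#\{i:|\sigma(s_i)|=y\},\qquad f'(y)=\#\{i:|\sigma(s'_i)|=y\}.
$$
So, after a permutation, $\sigma(s_i')=\pm\ell\,\sigma(s_i)$ for some real $\ell>0$. Then $\ell\,\sigma(W)=\sigma(W)$, so $\ell$ is algebraic. Comparing coefficients in the chosen basis gives $\ell\in B$ and $s_i'=\pm\ell s_i$. By (L1), the pairs are isometric for most $n$, a contradiction.
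\end{proof}

The field $K$ cannot be omitted. The next example adapts Ikeda's idea \cite{Ik80a} of deleting two parameters from a symmetric list. His list consists of all units up to sign, so his dimension grows with $q$. Ours has fixed length.

\begin{theorem}\label{thm6:dim19}
For every prime $q\equiv1\pmod{12}$ with $q>13$, there are two non-isometric Laplace isospectral lens spaces of dimension $19$ and order $q$.
\end{theorem}

\begin{proof}
Let $\omega\in\Z/q$ have multiplicative order $12$, so that $\omega^4=\omega^2-1$. Put $x=\omega^4(1-\omega)$ and $x'=\omega(1-\omega)$. Then
\begin{equation}\label{eq6:relations}
x=\omega^3x',\qquad 1+x=\omega(1+x'),\qquad 1-x'=\omega^2(1-x).
\end{equation}
Let $Z$ be the list of the twelve elements $\omega^k$ and $\omega^k(1-\omega)$, $0\le k\le5$. Let $s$ be obtained from $Z$ by deleting $1$ and $x$, and $s'$ by deleting $1$ and $x'$.

For $\zeta^q=1$ put $c_\zeta(y)=\zeta^y+\zeta^{-y}$ and $P_\zeta(X)=\prod_{y\in Z}(X-c_\zeta(y))$. For $L(q;s)$ we have
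$$
\sum_\gamma\Phi_\gamma(X)=\sum_{\zeta}\frac{X^2-\big(c_\zeta(1)+c_\zeta(x)\big)X+c_\zeta(1+x)+c_\zeta(1-x)}{P_\zeta(X)} .
$$
Since $P_{\zeta^\omega}=P_\zeta$, the sum $\sum_\zeta c_\zeta(y)/P_\zeta$ is unchanged when $y$ is multiplied by $\omega$. By \eqref{eq6:relations} we may therefore replace $x$ by $x'$. So $L(q;s)$ and $L(q;s')$ are isospectral.

The element $\rho=\omega+\omega^{-1}$ satisfies $\rho^2=3$ and $(1-\omega)^2=\omega(\rho-2)$. If $(1-\omega)^2$ were in $\langle\omega\rangle$, then $(2-\rho)^{12}=1$, and so
$$
0=(2+\rho)^6-(2-\rho)^6=1560\rho.
$$
This is impossible for $q>13$. Hence the cosets $\langle\omega\rangle$ and $(1-\omega)\langle\omega\rangle$ are distinct, and no unit interchanges them. A unit $\ell$ carrying $s$ to a signed permutation of $s'$ must then preserve each coset. Looking at the deleted elements, we find $\ell=\pm1$ and $x=\pm x'$. This contradicts $x=\omega^3x'$, so the lens spaces are not isometric.
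\end{proof}

We close with two remarks on what is not proved here.

\begin{remark}
For the Dirac operator and odd $m$, that is, in the dimensions of the conjecture in \cite[\S6]{BL}, Theorem~\ref{thm4:generic} gives only an upper bound. The proof of Proposition~\ref{prop5:pairs} breaks down there, because the form changes sign under $u\mapsto-u$ and the residue theorem gives no relation. We do not know the true order of growth of $\sum_{q\le x}\EE_1(q)$ in these dimensions. We also do not know whether Theorem~\ref{thm6:primes} holds for the Dirac operator, since the spin character destroys the dominance of the term $a=1$ in Lemma~\ref{lem6:real}.
\end{remark}

\begin{remark}
The constants $N(m)$ and $C_m$ and the field $K$ come from a compactness argument, and we have not made them explicit. The dependence of $C_m$ on $m$ is unavoidable, since \cite[\S5]{BL} contains $r+1$ mutually Dirac isospectral lens spaces of dimension $8r+3$ for every $r\geq1$.
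\end{remark}

\end{document}
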